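# Chang–Marshall inequalities for analytic Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sharp exponent in the Chang–Marshall inequality for the Möbius invariant Besov spaces $B^p$ of the disc, for every $1<p<\infty$. We prove that the inequality holds at this exponent and has an extremal function. The estimate remains true for the radial variation of the function, and the measures for which it holds are characterized by a Carleson condition. We also obtain the sharp inequality in the unit ball of $\mathbb C^n$. The main tool is an Adams inequality for kernels whose growth is controlled only in integrated form.

## 1. Introduction

Moser's sharp exponential inequality [Mo] has a holomorphic counterpart, in which the exponential integral is taken over the boundary. Let $dA$ and $dm$ be the normalized area and arc length measures of the unit disc $\mathbb D$ and the unit circle $\mathbb T$. Chang and Marshall [CM] proved that
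$$\int_{\mathbb T}e^{|f|^2}dm\le C,\qquad f(0)=0,\quad \int_{\mathbb D}|f'|^2dA\le1,\tag{1}$$
for $f$ holomorphic in $\mathbb D$. Beurling [B] had obtained this with $\alpha|f|^2$ in the exponent for every $\alpha<1$, and no $\alpha>1$ is admissible.

The Dirichlet space is the case $p=2$ of the analytic Besov spaces $B^p$, $1<p<\infty$. These are defined by the Möbius invariant seminorms (see [AFP])
$$\|f\|_{B^p}=\Big(\int_{\mathbb D}|f'|^p\,d\mu_p\Big)^{1/p},\qquad d\mu_p=(p-1)(1-|z|^2)^{p-2}dA.\tag{2}$$
Throughout the paper $q=p/(p-1)$. The analogue of (1) in $B^p$ is
$$\int_{\mathbb T}\exp\big[\alpha|f|^q\big]dm\le C,\qquad f(0)=0,\quad\|f\|_{B^p}\le1.\tag{3}$$
Buckley and Vukotić [BV] proved inequalities of Trudinger–Moser type in $B^p$ and used them to classify superposition operators into Bergman spaces. We know of no determination of the best $\alpha$ in (3) for any $p\ne2$. The proof of (1) in [CM] uses the reproducing kernel, and the one in [Ma] uses the fact that the Dirichlet integral is an area. Both features are special to $p=2$.

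In this paper we show that (3) holds if and only if $\alpha\le\alpha_p$, where
$$\alpha_p=c_p^{\,q-1},\qquad c_p=\frac{\Gamma(p)}{\Gamma(p/2)^2}.\tag{4}$$
For example $\alpha_2=1$, $\alpha_3=\sqrt{8/\pi}$ and $\alpha_4=6^{1/3}$. Moreover, $|f(\zeta)|$ can be replaced by the length $\int_0^1|f'(r\zeta)|\,dr$ of the image of the radius, with no loss in the exponent. To our knowledge this is new even for $p=2$. We also characterize the measures on the closed disc which can replace $m$, for each value of the exponent (Theorem 3).

There are related results for real functions. Moser inequalities with power weights are proved in [La]. The boundary values of $B^p$ functions lie in $W^{1/p,p}$, and Le and Wei [LW] recently found the sharp exponent for the Gagliardo seminorm, following Parini and Ruf [PR]. They apply the Adams inequality of [FM1] to an explicit homogeneous kernel. Since an equivalent norm has in general a different sharp exponent, their theorem does not identify the best $\alpha$ in (3).

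We too dominate the function by a potential, and then follow the scheme of Adams [A], which Fontana and Morpurgo extended to measure spaces in [FM1]. From their later paper [FM2] we take the device of leaving the supremum over the base point outside the integrals of the kernel. There it is used for an integrability condition at infinity, while the singular part of the kernel obeys a sharp pointwise bound. Our kernels exceed that bound at a scale which depends on the base point. For this reason, in section 2 we prove an Adams inequality whose hypothesis is in integrated form at all scales (Theorem 1). In section 3 we apply it to the disc. In section 4 we apply it to the invariant Besov spaces of the ball (Theorem 7); for spectrally defined norms on the sphere see [BFM].

In section 5 we prove that the supremum in (3), with $\alpha=\alpha_p$, is attained for every $p$ (Theorem 8). For Moser's inequality on a ball, attainment is due to Carleson and Chang [CC]. For (1) the question was studied in [AM] and [CiM], and it is listed as open in [F]. We do not compute the supremum, and we do not address the conjecture in [AM] on its value for $p=2$.

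## 2. An Adams inequality along a chain of sets

Let $(M,\mu)$ be a $\sigma$-finite measure space, $(\Omega,\nu)$ a probability space, and
$$Tg(x)=\int_M k(x,y)g(y)\,d\mu(y),\qquad x\in\Omega,$$
with $k\ge0$ measurable. Let $\{M_t\}_{t\ge0}$ be a decreasing family of measurable sets with $M_0=M$.

**Theorem 1.** *Suppose that for some $A,B,K,\sigma>0$*
$$\sup_{x\in\Omega}\int_{M_s\setminus M_t}k(x,y)^q\,d\mu(y)\le A(t-s)+B,\qquad 0\le s\le t,\tag{5}$$
*and that, for all $t\ge0$ and all $g\ge0$ vanishing outside $M_t$,*
$$\nu\big(\{Tg>K\|g\|_p\}\big)\le e^{-\sigma t}.\tag{6}$$
*Then there is $C=C(p,\sigma,A,B,K)$ such that*
$$\int_\Omega\exp\Big[\frac\sigma A(Tg)^q\Big]d\nu\le C,\qquad g\ge0,\quad\|g\|_p\le1.$$

The proof rests on the following version of the Adams–Garsia lemma [A], which is proved in the appendix. Let $P=\max\{p,q\}$.

**Lemma 2.** *Let $b>0$. Suppose that $U:[0,\infty)\to[0,\infty)$ is measurable, that $\theta:[0,\infty)\to[0,1]$, and that*
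$$U(t)\le(s+b)^{1/q}\big(1-\theta(s)\big)^{1/p}+(t-s+b)^{1/q}\theta(s)^{1/p},\qquad0\le s\le t.\tag{7}$$
*Then $D(t):=t+2b-U(t)^q\ge0$, and for every $\lambda\ge b$:*

*(a) if $D(t)\le\lambda$, then $(t+2b)\theta(t)\le4P\lambda$;*

*(b) if $D(s)\le\lambda$, $D(t)\le\lambda$ and $16P\lambda\le s\le t$, then $t-s\le20P\lambda$.*

*In particular $|\{D\le\lambda\}|\le36P\lambda$.*

**Proof of Theorem 1.** Denote by $h^*$ the nonincreasing rearrangement of $h$ on $(\Omega,\nu)$, and let
$$U(t)=A^{-1/q}(Tg)^*(e^{-\sigma t}),\qquad\theta(t)=\int_{M_t}g^p\,d\mu.$$
For $s\le t$, split $M$ into $M\setminus M_s$, $M_s\setminus M_t$ and $M_t$. By (5), (6) and Hölder's inequality, outside a set of measure at most $e^{-\sigma t}$ we have
$$Tg\le(As+B)^{1/q}\big(1-\theta(s)\big)^{1/p}+\big(A(t-s)+B\big)^{1/q}\big(\theta(s)-\theta(t)\big)^{1/p}+K\theta(t)^{1/p}.$$
Combining the last two terms by Hölder's inequality gives (7), with $b=(B+K^q)/A$. Hence
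$$\int_\Omega\exp\Big[\frac\sigma A(Tg)^q\Big]d\nu=\sigma e^{2\sigma b}\int_0^\infty e^{-\sigma D(t)}dt\le36P\sigma^2e^{2\sigma b}\int_0^\infty(\lambda+b)e^{-\sigma\lambda}d\lambda.\qquad///$$

## 3. Sharp inequalities in the disc

The following notation is used on the unit ball $\mathbb B$ of $\mathbb C^n$, $n\ge1$, with normalized volume $dv$ and normalized surface measure $dm$:
$$\delta=\delta(z)=1-|z|^2,\qquad\rho=\rho(a,z)=|1-\langle z,a\rangle|,\qquad d\tau=\delta^{-n-1}dv.$$
A measure $\nu$ on $\overline{\mathbb B}$ is *$\sigma$-Carleson* if
$$\nu\big(\{a:|1-\langle a,\zeta\rangle|\le h\}\big)\le Ch^\sigma,\qquad\zeta\in\partial\mathbb B,\quad h>0.$$
We will use the Forelli–Rudin estimates [R, Prop. 1.4.10]. For $s>-1$, the integrals
$$\int_{\partial\mathbb B}\rho^{-n-c}dm,\qquad\int_{\mathbb B}\delta^s\rho^{-n-1-s-c}dv$$
are bounded in $a$ if $c<0$, and are $O\big((1-|a|)^{-c}\big)$ if $c>0$.

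For the rest of this section $n=1$. We call $g\ge0$ *log-subharmonic* if it is continuous on $\mathbb D$ and $\log g$ is subharmonic. We let
$$Vg(a)=|a|\int_0^1g(ta)\,dt,\qquad a\in\overline{\mathbb D}.$$

**Theorem 3.** *Let $1<p<\infty$, $\sigma>0$, and let $\nu$ be a Borel probability measure on $\overline{\mathbb D}$. The following are equivalent:*

*(i) $\nu$ is $\sigma$-Carleson;*

*(ii) there is $C$ such that $\int\exp[\sigma\alpha_p(Vg)^q]\,d\nu\le C$ for all log-subharmonic $g$ with $\int g^pd\mu_p\le1$;*

*(iii) there is $C$ such that $\int\exp[\sigma\alpha_p|f|^q]\,d\nu\le C$ for all $f$ holomorphic near $\overline{\mathbb D}$ with $f(0)=0$ and $\|f\|_{B^p}\le1$.*

If $f\in B^p$, then $g=|f'|$ is log-subharmonic, and $f$ has a radial limit wherever $Vg$ is finite. Arc length is $\sigma$-Carleson exactly for $\sigma\le1$, and $\delta^sdA$ exactly for $\sigma\le s+2$. We therefore obtain:

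**Corollary 4.** *Let $s>-1$. For all $f\in B^p$ with $f(0)=0$ and $\|f\|_{B^p}\le1$,*
$$\int_{\mathbb T}\exp\big[\alpha_p|f|^q\big]dm\le\int_{\mathbb T}\exp\Big[\alpha_p\Big(\int_0^1|f'(r\zeta)|\,dr\Big)^q\,\Big]dm(\zeta)\le C_p,$$
$$\int_{\mathbb D}\exp\big[(s+2)\alpha_p|f|^q\big](1-|z|^2)^s\,dA\le C_{p,s}.$$
*The exponential constants are sharp.*

**Note.** The corollary holds with the same constants for $f$ with values in any complex Banach space, since $\|f'\|$ is log-subharmonic.

For the proof we pass to the strip $S=\{w=x+iy:|y|<\pi/2\}$ by the map $z=\tanh(w/2)$. The function
$$\omega(y)=\frac{p-1}{\pi c_p}(2\cos y)^{p-2}$$
is an even probability density on $(-\pi/2,\pi/2)$. We have $z'(w)=(1-z^2)/2$ and $1-|z|^2=2|z'(w)|\cos y$. Hence, with $G(w)=g(z)|z'(w)|$,
$$\int_SG^p\,\omega\,dxdy=\frac1{c_p}\int_{\mathbb D}g^p\,d\mu_p,\qquad\int_SG\,\omega\,dxdy=\frac1{c_p}\int_{\mathbb D}g\,\Big|\frac2{1-z^2}\Big|^{p-1}d\mu_p.\tag{8}$$

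The next lemma is a consequence of the classical convexity of mean values in a strip (cf. [HIP]).

**Lemma 5.** *If $g$ is log-subharmonic, then $Vg(a)\le\int_{\mathbb D}k(a,z)g(z)\,d\mu_p(z)$ for all $a\in\overline{\mathbb D}$, where*
$$k(a,z)=\frac1{c_p}\Big(\frac\Theta\rho\Big)^{p-1},\qquad\Theta=(1+\rho)\Big(1+\frac{2(1-|a|)}\rho\Big)\le9.$$

**Proof.** We first show that
$$\int_{-1}^1g(t)\,dt\le\frac1{c_p}\int_{\mathbb D}g\,\Big|\frac2{1-z^2}\Big|^{p-1}d\mu_p.\tag{9}$$
We may assume that the right side is finite. The function $G$ is subharmonic. By (8) and the sub-mean value inequality it is bounded on each strip $|y|\le y_0<\pi/2$, so it is majorized there by its Poisson integral. Integrating this majorization over the real axis gives
$$\int_{\mathbb R}G(x)\,dx\le\frac12\int_{\mathbb R}\big(G(x+iy_0)+G(x-iy_0)\big)dx.$$
Averaging in $y_0$ against $\omega$ gives (9).

By rotation we may take $a=r\in[0,1]$. Let
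$$h(z)=\frac{(1+z)(2-rz)}2\cdot\frac{1-z}{1-rz}\Big(1+\frac{2(1-r)}{1-rz}\Big).$$
For $z=t\in[0,r)$ the first factor is at least $(1+t)(2-t)/2\ge1$. The product of the remaining factors is also at least 1, because $t(1-rt)\le1-t^2\le2(1-t)$. Thus $h\ge1$ on $[0,r)$. Since $|2h(z)/(1-z^2)|\le\Theta/\rho$, the lemma follows from (9) applied to $g|h|^{p-1}$. ///

Condition (6) will come from the following lemma, valid in every dimension and proved in the appendix.

**Lemma 6.** *Let $\gamma>n/q$, and let $\nu$ be a $\sigma$-Carleson probability measure on $\overline{\mathbb B}$. There is $K$ such that, for all $t\ge0$ and all $G\ge0$ vanishing on $\{\delta>e^{-t}\}$,*
$$\nu\Big(\Big\{a:\int_{\mathbb B}(\delta/\rho)^\gamma G\,d\tau>K\|G\|_{L^p(\tau)}\Big\}\Big)\le e^{-\sigma t}.$$

**Proof of Theorem 3.** Assume (i). We apply Theorem 1 to the kernel of Lemma 5, with $(M,\mu)=(\mathbb D,\mu_p)$ and $M_t=\{\delta\le e^{-t}\}$.

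By Parseval's identity and Euler's transformation, for $0\le r<1$,
$$\int_{\mathbb T}\frac{dm(\zeta)}{|1-r\zeta|^p}={}_2F_1\big(\tfrac p2,\tfrac p2;1;r^2\big)=(1-r^2)^{1-p}\,{}_2F_1\big(1-\tfrac p2,1-\tfrac p2;1;r^2\big).$$
The last series has nonnegative coefficients, and by Gauss's formula its value at 1 is $c_p/(p-1)$. In the variable $u=\log(1/\delta)$ we have $d\mu_p=(p-1)e^{-(p-1)u}du\,dm$. Consequently
$$\int_{M_s\setminus M_t}\rho^{-p}d\mu_p\le c_p\int_s^t\Big(\frac{e^{-u}}{1-|a|^2(1-e^{-u})}\Big)^{p-1}du\le c_p(t-s).\tag{10}$$
Now $k^q=c_p^{-q}\Theta^p\rho^{-p}$, and $\Theta^p\le1+C\rho+C(1-|a|)/\rho$. By the Forelli–Rudin estimates,
$$\int_{\mathbb D}\big(\rho^{1-p}+(1-|a|)\rho^{-1-p}\big)d\mu_p\le C.$$
Therefore
$$\int_{M_s\setminus M_t}k(a,z)^q\,d\mu_p(z)\le\frac{t-s}{\alpha_p}+B,\tag{11}$$
which is (5) with $A=1/\alpha_p$. Condition (6) follows from Lemma 6 with $\gamma=p-1$ and $G=\delta g$. This proves (ii), and (ii) clearly implies (iii).

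Assume (iii). Let $\zeta\in\mathbb T$, $0<h<1/2$, $a=(1-h)\zeta$, $L=\log(1/h)$, and
$$f_a(z)=\log\frac1{1-\bar az}.$$
The integrand in the middle of (10) is at most $\min\{1,e^{(p-1)(L-u)}\}$, so $\|f_a\|_{B^p}^p\le c_p(L+q-1)$. On the set $E=\{z\in\overline{\mathbb D}:|1-z\bar\zeta|\le h\}$ we have $|f_a|\ge L-\log2$. Hence, on $E$,
$$\alpha_p\frac{|f_a|^q}{\|f_a\|_{B^p}^q}\ge\frac{(L-\log2)^q}{(L+q-1)^{q-1}}\ge L-C.$$
Then (iii) gives $\nu(E)\le Ch^\sigma$, which is (i). ///

## 4. Sharp inequalities in the unit ball

Let $n\ge2$. The invariant gradient of a holomorphic function on $\mathbb B$ has length given by
$$|\widetilde\nabla f|^2=\delta\Big(\sum_j|\partial_jf|^2-|Rf|^2\Big),\qquad Rf=\sum_jz_j\partial_jf.$$
The invariant Besov seminorm is $\|\widetilde\nabla f\|_{L^p(\tau)}$. It is finite for some nonconstant $f$ exactly when $p>2n$ (see [Z]). Let
$$\alpha_{n,p}=(\kappa c_p)^{q-1},\qquad\kappa=\frac{n!\,\Gamma(p/2-n)}{(p-1)\,\Gamma(p/2-1)}.$$

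**Theorem 7.** *Let $p>2n$, $\sigma>0$, and let $\nu$ be a Borel probability measure on $\overline{\mathbb B}$. If $\nu$ is $\sigma$-Carleson, then*
$$\int\exp\Big[\sigma\alpha_{n,p}\Big(\int_0^1\Big|\frac d{dt}f(ta)\Big|\,dt\Big)^q\,\Big]d\nu(a)\le C,\qquad\|\widetilde\nabla f\|_{L^p(\tau)}\le1.$$
*Conversely, if this holds with $|f(a)-f(0)|$ in place of the inner integral, for all $f$ holomorphic near $\overline{\mathbb B}$, then $\nu$ is $\sigma$-Carleson. In particular, the sharp exponent for the surface measure of the sphere is $n\alpha_{n,p}$.*

**Proof.** Write $z=(z_1,z')$ and $\delta_1=1-|z_1|^2$. Let $z'=\sqrt{\delta_1(1-u)}\,\xi$, where $0<u<1$ and $\xi$ is a unit vector in $\mathbb C^{n-1}$. Then $\delta=\delta_1u$, and
$$d\tau=n(n-1)\delta_1^{-2}u^{-n-1}(1-u)^{n-2}dA(z_1)\,du\,dm(\xi)=\kappa\,(\delta_1\sqrt u)^{-p}\,d\mu_p(z_1)\,d\beta(u)\,dm(\xi).\tag{12}$$
Here $d\beta$ is the probability measure proportional to $u^{p/2-n-1}(1-u)^{n-2}du$.

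Apply the Cauchy–Schwarz inequality for the Hermitian form defining $|\widetilde\nabla f|^2$ to the functions $f$ and $z_1$. This gives
$$|\widetilde\nabla f|\ge\sqrt u\,|\partial_1f-\bar z_1Rf|.$$
The function $\partial_1f-\bar z_1Rf$ is holomorphic in $z'$, and equals $\delta_1\partial_1f(z_1,0)$ at $z'=0$. Hence
$$|\partial_1f(z_1,0)|\le\iint\frac{|\widetilde\nabla f|}{\delta_1\sqrt u}\,d\beta\,dm.$$
By Lemma 5, for $a=re_1$,
$$\int_0^1\Big|\frac d{dt}f(ta)\Big|\,dt\le\int_{\mathbb B}\widetilde k(a,z)|\widetilde\nabla f|\,d\tau,\qquad\widetilde k(a,z)=\kappa^{-1}k(r,z_1)(\delta_1\sqrt u)^{p-1}.$$
For general $a=r\zeta\ne0$ the same holds with $z_1=\langle z,\zeta\rangle$. We set $\widetilde k(0,z)=0$.

Let $M_t=\{\delta\le e^{-t}\}$. By (12),
$$\widetilde k^{\,q}d\tau=\kappa^{1-q}k^q\,d\mu_p\,d\beta\,dm.$$
For fixed $u$, the condition $z\in M_s\setminus M_t$ confines $\log(1/\delta_1)$ to an interval of length $t-s$. So (11) gives (5) with $A=1/\alpha_{n,p}$. Since $\delta_1\le2\rho$, we have $\widetilde k\le C(\delta/\rho)^{(p-1)/2}$. As $p>2n$, Lemma 6 gives (6), and Theorem 1 applies.

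If $f$ depends only on $z_1$, then $|\widetilde\nabla f|=\delta_1\sqrt u\,|f'|$, and (12) gives $\|\widetilde\nabla f\|_{L^p(\tau)}^p=\kappa\|f\|_{B^p}^p$. The converse now follows as in Theorem 3, by testing with $-\log(1-\langle z,a\rangle)$. Finally, surface measure is $\sigma$-Carleson exactly for $\sigma\le n$. ///

## 5. Existence of extremal functions

We return to the disc; from now on $n$ indexes sequences. Let $N(f)=c_p^{-1/p}\|f\|_{B^p}$, and
$$J(f)=\int_{\mathbb T}e^{|f|^q}dm,\qquad\Lambda=\sup\{J(f):f(0)=0,\ N(f)\le1\}.$$
By Corollary 4, $1<\Lambda<\infty$, and $\Lambda$ is the best constant $C$ in (3) for $\alpha=\alpha_p$.

**Theorem 8.** *For every $1<p<\infty$ the supremum $\Lambda$ is attained. Every maximizing sequence has a subsequence converging in $B^p$ to a maximizer.*

As in [CC], the point is to rule out concentration. We do not compute the concentration level. Instead, we split a concentrating sequence into two profiles, show that they converge exponentially to the logarithm, and glue them into a better competitor.

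We regard functions on $\mathbb D$ as functions on $S$, and primes now denote derivatives in $w$. By (8), $N(F)^p=\int_S|F'|^p\omega\,dxdy$. On each of the two lines of $\partial S$ we have $dm=dx/(2\pi\cosh x)$. For $j\in\mathbb R$ let $\Gamma_j=\partial S\cap\{|x-j|\le1\}$, and
$$\widehat F(x)=\int F(x+iy)\,\omega(y)\,dy,\qquad[F]_j^p=\int_{|x-j|<2}|F'|^p\omega\,dxdy,\qquad[\![F]\!]_j=\sup_ie^{-|i-j|/2}[F]_i.$$
The following local estimates are proved in the appendix.

**Lemma 9.** *Let $F$ be holomorphic in $S$, with $\sup_j[F]_j<\infty$. Then $F$ has nontangential limits a.e. on $\partial S$, and:*

*(a) for $|x-j|\le1$ we have $|F'(x+iy)|\cos y\le C[F]_j$ and $|\widehat F(x)-F(j)|\le C[F]_j$;*

*(b) if $F$ is nonconstant, then $\int_{\Gamma_j}\exp\big[c\,|F-\widehat F(j)|^q/[\![F]\!]_j^q\big]dx\le C$;*

*(c) if $F_n\to F$ locally uniformly and $\sup_{n,j}[F_n]_j<\infty$, then $\widehat F_n\to\widehat F$ pointwise and $F_n\to F$ in each $L^1(\Gamma_j)$.*

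Let $\Phi(\xi)=|1+\xi|^p-1-p\operatorname{Re}\xi$ for $\xi\in\mathbb C$. Strict convexity, together with the behavior at $0$ and at $\infty$, gives
$$\Phi(\xi)\asymp|\xi|^2(1+|\xi|)^{p-2},\qquad|\nabla\Phi(\xi)|\le C|\xi|(1+|\xi|)^{p-2}.\tag{13}$$
For an interval $I\subset\mathbb R$ define the *excess*
$$\mathcal E_I(F)=\int_{\mathbb R}\phi(x)\,dx,\qquad\phi(x)=\begin{cases}\int\Phi\big(F'(x+iy)-1\big)\,\omega\,dy,&x\in I,\\[2pt]\int|F'(x+iy)|^p\,\omega\,dy,&x\notin I.\end{cases}$$
By (13), $[F]_j^p\le C(1+\mathcal E_I(F))$. Also by (13), for every $\epsilon>0$,
$$\Big|\widehat F(x)-\widehat F(x')-\int_{x'}^x1_I\Big|\le\epsilon|x-x'|+C_\epsilon\,\mathcal E_I(F).\tag{14}$$
For $I=(0,L)$ we have the identity
$$N(F)^p=\mathcal E_I(F)-(p-1)L+p\operatorname{Re}\big(\widehat F(L)-\widehat F(0)\big).\tag{15}$$

An *outer profile* is a holomorphic $X$ on $S$ with $X(0)=0$ and $\mathcal E(X):=\mathcal E_{(0,\infty)}(X)<\infty$. An *inner profile* is a holomorphic $Y$ with $\widehat Y(0)=0$ and $\mathcal E(Y):=\mathcal E_{(-\infty,0)}(Y)<\infty$. Define
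$$\mathcal T(X)=q\operatorname{Re}\widehat X(0)-\frac qp\,\mathcal E(X),\qquad\mathcal B(Y)=\log\Big(\frac1\pi\int_{\partial S}e^{q\operatorname{Re}Y-x}dx\Big)-\frac qp\,\mathcal E(Y).$$
A profile is *regular* if $\int_Ie^{\eta|x|}\phi\,dx<\infty$ for some $\eta>0$, where $I$ is its half-line. Constants below may depend on the profiles.

Put $\eta_0=\frac14\min\{1,q-1\}$. By (14) and Lemma 9(b),
$$\big\|e^{q\operatorname{Re}Y-x}\big\|_{L^2(\Gamma_j)}\le Ce^{-3\eta_0|j|},\tag{16}$$
so $\mathcal B(Y)$ is finite. Let $\mathbb P_Y$ be the probability measure on $\partial S$ proportional to $e^{q\operatorname{Re}Y-x}dx$.

Suppose that $H$ is as in Lemma 9, with $\widehat H(0)=0$ and $[H]_j\le\epsilon e^{\eta_0|j|}$ for all $j$. Parts (a) and (b) of that lemma give $\|H\|_{L^2(\Gamma_j)}\le C\epsilon(1+|j|)e^{\eta_0|j|}$. Hence, by (16),
$$\int|H|\,d\mathbb P_Y\le C\epsilon.\tag{17}$$

We will also use the following estimate, for $t\ge1$ and $1-r^2=e^{-t}$:
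$$\|f-f(r\,\cdot)\|_{L^p(m)}\le Ce^{-t/p}\theta(t)^{1/p},\qquad\theta(t)=\frac1{c_p}\int_{\delta\le e^{-t}}\Big|\frac{df}{dz}\Big|^pd\mu_p.\tag{18}$$
It follows by integrating along radii and applying the inequalities of Minkowski and Hölder. In particular, a sequence which is bounded in $B^p$ and converges locally uniformly converges in $L^p(m)$.

**Lemma 10.** *If a maximizing sequence $f_n$ tends to $0$ locally uniformly, then there are profiles $X,Y$ such that*
$$\Lambda\le1+e^{\mathcal T(X)+\mathcal B(Y)}.$$

**Proof.** By the proofs of Theorems 1 and 3, the functions $U_n(t)=|f_n|^*(e^{-t})$ satisfy (7), with a fixed $b$ and with $\theta=\theta_n$ as in (18). With $D_n$ as in Lemma 2,
$$J(f_n)=\int_0^\infty e^{U_n^q-t}dt=e^{2b}\int_0^\infty e^{-D_n}dt.$$
Since $f_n\to0$ in $L^p(m)$, a fixed interval $[0,T]$ contributes $1-e^{-T}+o(1)$ to $J(f_n)$. By Lemma 2, the set $\{D_n>\lambda\}$ contributes at most $C(\lambda+1)e^{-\lambda}$. As $\Lambda>1$, there are therefore $\lambda_0\ge b$ and $L_n\to\infty$ with $D_n(L_n)\le\lambda_0$.

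Fix $\lambda\ge\lambda_0$. By Lemma 2(b), for large $n$, a point $t>16P\lambda$ with $D_n(t)\le\lambda$ satisfies $|t-L_n|\le20P\lambda$. At such points $U_n^q=L_n+O(1)$, so Taylor's formula gives
$$U_n^q=qL_n^{1/p}U_n-\frac qpL_n+o(1).$$
Put $F_n=L_n^{1/p}f_n$, so that $N(F_n)^p\le L_n$. Letting $n\to\infty$ and then $\lambda\to\infty$, we obtain
$$\Lambda\le1+\liminf_n\int_{\mathbb T}\exp\Big[q|F_n|-\frac qpL_n\Big]dm.\tag{19}$$

Next we locate the concentration. The set $\{|f_n|\ge U_n(L_n)\}$ has measure at least $e^{-L_n}$. Also $\theta_n(L_n)\le C/L_n$, by Lemma 2(a). By (18) and Chebyshev's inequality, there is a point of $\mathbb D$ with $\delta=e^{-L_n}$ at which
$$|f_n|\ge U_n(L_n)-CL_n^{-1/p}.$$
Rotate the disc and multiply $f_n$ by a unimodular constant. We may then assume that, at some point $x_n\in[L_n,L_n+2]$ of the strip, $F_n(x_n)$ is real and at least $L_n-C$.

Let $\mathcal E_n=\mathcal E_{(0,L_n)}(F_n)$. By (15) and Lemma 9(a),
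$$0\le\mathcal E_n\le p\operatorname{Re}\big(L_n-\widehat F_n(L_n)+\widehat F_n(0)\big)\le C+C(1+\mathcal E_n)^{1/p}.$$
Hence $\mathcal E_n\le C$. Then the same inequalities and Lemma 9(a) give $\widehat F_n(0)=O(1)$ and $\widehat F_n(L_n)=L_n+O(1)$.

Along a subsequence, locally uniformly,
$$F_n\to X,\qquad F_n(\cdot+L_n)-\widehat F_n(L_n)\to Y.$$
Fatou's lemma, applied on each side of $x=L_n/2$, gives $\mathcal E(X)+\mathcal E(Y)\le\liminf\mathcal E_n$. By (15), the integral in (19) is at most
$$\exp\Big[q\operatorname{Re}\widehat F_n(0)-\frac qp\,\mathcal E_n\Big]\int_{\partial S}\exp\Big[q\big(|F_n|-\operatorname{Re}\widehat F_n(L_n)\big)+L_n\Big]\frac{dx}{2\pi\cosh x}.$$

Translate the last integral by $L_n$. By Lemma 9(c), its integrand converges locally in measure to $\pi^{-1}e^{q\operatorname{Re}Y-x}$. To dominate it, let $i=L_n+j$ and $\ell(i)=\int_0^i1_{(0,L_n)}$. By (14), $|\widehat F_n(i)|\le\ell(i)+\epsilon|j|+C_\epsilon$. Moreover
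$$q\,\ell(i)-(q-1)L_n-|i|\le-4\eta_0|j|.$$
Together with Lemma 9(b), these bound the $L^2(\Gamma_j)$ norm of the translated integrand by $Ce^{-3\eta_0|j|}$, uniformly in $n$. So the integrals converge, and (19) gives the lemma. ///

**Lemma 11.** *If $X$ and $Y$ are regular profiles, then*
$$\Lambda>1+e^{\mathcal T(X)+\mathcal B(Y)}.$$

**Proof.** By regularity and (13), there is $\eta\in(0,\eta_0]$ such that
$$[X-w]_j\le Ce^{-\eta j},\qquad[Y-w]_j\le Ce^{\eta j},\qquad j\in\mathbb R.$$
For large $L$ define $F_L$ by
$$F_L'(w)=X'(w)+Y'(w-L)-1,\qquad F_L(0)=0.$$
Then $F_L=X+H_1$ and $F_L(\cdot+L)-\widehat F_L(L)=Y+H_2$, where $H_1(0)=\widehat H_2(0)=0$ and
$$[H_1]_j\le Ce^{-\eta(L-j)},\qquad[H_2]_j\le Ce^{-\eta(L+j)}.$$
Changing a derivative $G$ by $h$ changes the integrand of the excess by at most $C|h|(1+|G|+|h|)^{p-1}$. Apply this with $H_1$ on $\{x<L/2\}$ and with $H_2$ on $\{x>L/2\}$, and sum over unit intervals. We get
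$$\mathcal E_{(0,L)}(F_L)\le\mathcal E(X)+\mathcal E(Y)+Ce^{-\eta L/2}.$$
In particular $N(F_L)^p\le CL$. Also $\widehat F_L(0)=\widehat X(0)+O(e^{-\eta L})$.

Let $f_L=F_L/N(F_L)$. By Young's inequality and (15),
$$|f_L|^q\ge q\operatorname{Re}F_L-\frac qpN(F_L)^p=q\operatorname{Re}\big(F_L-\widehat F_L(L)\big)+L+q\operatorname{Re}\widehat F_L(0)-\frac qp\,\mathcal E_{(0,L)}(F_L).$$
For $x>L/2$ we have $e^Ldm\ge(1-e^{-L})\pi^{-1}e^{L-x}dx$. Therefore
$$\int_{x>L/2}e^{|f_L|^q}dm\ge\big(1-Ce^{-\eta L/2}\big)e^{\mathcal T(X)+\mathcal B(Y)}\int_{x>-L/2}e^{q\operatorname{Re}H_2}d\mathbb P_Y.$$
The last integral is at least $1-Ce^{-\eta L/2}$, by (16), (17) and the inequality $e^u\ge1-|u|$.

By (14), $|\widehat X(j)|\to\infty$ as $j\to+\infty$. So Lemma 9(b) shows that $\int_{\Gamma_j}|X|\,dx>0$ for some fixed $j$. By Lemma 9(c), $\int_{\Gamma_j}|F_L|^qdm\ge c>0$ for large $L$. Hence
$$\int_{x\le L/2}e^{|f_L|^q}dm\ge1-Ce^{-L/2}+cL^{-q/p}.$$
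Adding the two estimates,
$$J(f_L)\ge1+e^{\mathcal T(X)+\mathcal B(Y)}+cL^{-q/p}-Ce^{-\eta L/2},$$
and it remains to take $L$ large. ///

For $a\ge0$ define truncated profiles, normalized by $X_a(0)=0$ and $\widehat Y_a(0)=0$, by
$$X_a'=1+\frac{X'-1}{1+e^{w-a}},\qquad Y_a'=1+\frac{Y'-1}{1+e^{-w-a}}.$$

**Lemma 12.** *The profiles $X_a$ and $Y_a$ are regular. If $\phi$ is the excess density of $X$, then, with $C$ independent of $a$,*
$$\mathcal T(X_a)\ge\mathcal T(X)+\frac qp\int_a^\infty\phi\,dx-C\int_0^\infty e^{-|x-a|}\phi\,dx-Ce^{-\eta_0a}.$$
*The same inequality holds for $\mathcal B(Y_a)$ and $\mathcal B(Y)$, with the excess density of $Y$ evaluated at $-x$.*

**Proof.** Let $\chi=(1+e^{w-a})^{-1}$. Since $\operatorname{Re}e^{w-a}>0$ in $S$,
$$|\chi|\le\min\{1,e^{a-x}\},\qquad|1-\chi|\le\min\{1,e^{x-a}\}.$$
The function $t(1+t)^{p-2}$ is increasing for $t\ge0$. So (13) gives
$$\Phi(\chi\xi)\le(1+Ce^{x-a})\Phi(\xi)\quad(0<x<a),\qquad\Phi(\chi\xi)\le Ce^{a-x}\Phi(\xi)\quad(x>a).$$
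The second bound gives regularity. For $x<0$ we have $|X_a'|^p-|X'|^p\le Ce^{x-a}(1+|X'|)^p$. Together these bounds give
$$\mathcal E(X_a)\le\mathcal E(X)-\int_a^\infty\phi\,dx+C\int_0^\infty e^{-|x-a|}\phi\,dx+Ce^{-a}.$$
By Lemma 9(a), $|\widehat X_a(0)-\widehat X(0)|\le Ce^{-a}$. This proves the inequality for $X$.

The excess of $Y_a$ is estimated in the same way, after a reflection. The function $H=Y_a-Y$ satisfies
$$[H]_j\le C\min\{1,e^{-j-a}\}\le Ce^{-\eta_0a}e^{\eta_0|j|}.$$
By Jensen's inequality and (17), $\log\int e^{q\operatorname{Re}H}d\mathbb P_Y\ge-Ce^{-\eta_0a}$. This proves the inequality for $Y$. ///

**Proof of Theorem 8.** Let $f_n$ be a maximizing sequence. Passing to a subsequence, $f_n\to f$ locally uniformly, and $N(f)\le1$.

Suppose that $f=0$, and let $X,Y$ be given by Lemma 10. By Lemma 11,
$$\mathcal T(X_a)+\mathcal B(Y_{a'})<\mathcal T(X)+\mathcal B(Y),\qquad a,a'\ge0.$$
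By Lemma 12, $\liminf_{a'\to\infty}\mathcal B(Y_{a'})\ge\mathcal B(Y)$. Hence $\mathcal T(X_a)\le\mathcal T(X)$ for all $a$, and Lemma 12 yields
$$\int_a^\infty\phi\,dx\le C\int_0^\infty e^{-|x-a|}\phi\,dx+Ce^{-\eta_0a},\qquad a\ge0.\tag{20}$$
This is an inequality of hole-filling type (cf. [W]). Let $0<\eta<\eta_0$, $R>1$ and $\psi(a)=\min\{e^{\eta a},R\}$. Then $0\le\psi'(a)\le\eta\psi(x)e^{|x-a|/2}$ for $x\ge0$. Multiplying (20) by $\psi'(a)$ and integrating gives
$$\int_0^\infty(\psi-1)\phi\,dx\le4C\eta\int_0^\infty\psi\phi\,dx+C_\eta.$$
Choose $\eta$ with $4C\eta\le1/2$ and let $R\to\infty$. It follows that $X$ is regular. The same argument shows that $Y$ is regular, and now Lemma 11 contradicts Lemma 10.

So $f\ne0$, and we conclude by the argument of Lions [Li]. The derivatives converge pointwise, so the Brezis–Lieb lemma [BL] gives
$$N(f_n-f)^p=N(f_n)^p-N(f)^p+o(1).\tag{21}$$
Polynomials are dense in $B^p$. Hence there are a polynomial $f_0$ with $f_0(0)=0$ and a number $\vartheta\in(0,1)$ such that $N(f_n-f_0)\le\vartheta$ for large $n$. On $\mathbb T$ we have
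$$|f_n|^q\le\vartheta^{-q/2}|f_n-f_0|^q+C.$$
By Corollary 4, $e^{|f_n|^q}$ is bounded in $L^r(m)$, where $r=\vartheta^{-q/2}>1$. Since $f_n\to f$ in $L^p(m)$, we get $J(f)=\Lambda$. Finally $N(f)=1$, because otherwise $J(f/N(f))>\Lambda$. Now (21) shows that $f_n\to f$ in $B^p$. ///

## 6. Appendix

### Proof of Lemma 2

For $x,y\ge0$ we use the refined Young inequality (see [KM])
$$x^{1/q}y^{1/p}\le\frac xq+\frac yp-\frac1P\big(\sqrt x-\sqrt y\big)^2.$$
If $p\ge q$, the right side equals $(1-\frac2p)x+\frac2p\sqrt{xy}$, and this is the arithmetic–geometric mean inequality. The other case is symmetric.

Take $x=(t-s+b)/(t+2b)$ and $y=\theta(s)$, and apply the usual Young inequality to $1-x$ and $1-y$. Then (7) gives
$$U(t)\le(t+2b)^{1/q}\Big(1-\frac1P\big(\sqrt x-\sqrt y\big)^2\Big).$$
The last factor lies in $[0,1]$, so it does not increase when raised to the power $q$. Hence
$$\Big(\sqrt{t-s+b}-\sqrt{(t+2b)\theta(s)}\Big)^2\le P\,D(t),\qquad0\le s\le t.$$
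This shows that $D\ge0$, and the choice $s=t$ gives (a).

Under the hypotheses of (b), part (a) gives $(s+2b)\theta(s)\le4P\lambda$, and so $\theta(s)\le1/4$. Therefore
$$t-s\le2P\lambda+2(t+2b)\theta(s)\le10P\lambda+\tfrac12(t-s),$$
which is (b). The set $\{D\le\lambda\}$ is thus covered by $[0,16P\lambda]$ and one interval of length $20P\lambda$. ///

### Proof of Lemma 6

Choose $\eta>0$ with $(\gamma-\eta)q>n$, and then $\ell\ge1$ with $\eta p\ell>\sigma$. Put $\epsilon=\sigma/(p\ell)$, and let $I(a)$ be the integral in the statement. By Hölder's inequality,
$$I(a)^p\le\Big(\int_{\delta\le e^{-t}}(\delta/\rho)^{(\gamma-\eta)q}(e^t\delta)^{\epsilon q}d\tau\Big)^{p/q}\int_{\mathbb B}(\delta/\rho)^{\eta p}(e^t\delta)^{-\epsilon p}G^p\,d\tau.$$
By the Forelli–Rudin estimate on spheres, the first integral is at most
$$C\int_0^{e^{-t}}(e^t\delta)^{\epsilon q}\,\frac{d\delta}\delta\le C.$$
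For $z=r\zeta$ we have $\rho\ge1-r\ge\delta/2$, and $|1-\langle a,\zeta\rangle|\le\rho+1-r\le2\rho$. The Carleson condition, summed over dyadic values of $\rho$, therefore gives
$$\int(\delta/\rho)^{\eta p\ell}d\nu(a)\le C\delta^\sigma.$$
By Minkowski's inequality, $\|I^p\|_{L^\ell(\nu)}\le Ce^{-\sigma t/\ell}\|G\|_{L^p(\tau)}^p$. The lemma follows from Chebyshev's inequality, with $K$ large. ///

### Proof of Lemma 9

We may take $j=0$. The sub-mean value inequality on the disc of center $x+iy$ and radius $\frac12\cos y$ gives the first bound in (a). Integrating it,
$$|F(x+iy)-F(0)|\le C[F]_0\log\frac2{\cos y},\qquad|x|\le1.$$
The right side is integrable against $\omega$. This gives the second bound in (a), and also the convergence of $\widehat F_n$ in (c), by dominated convergence.

Since $\omega^{1-q}$ is integrable, Hölder's inequality gives
$$\int_{|x|\le1}\int_{|y|>y_0}|F'|\,dy\,dx\le C[F]_0\Big(\int_{|y|>y_0}\omega^{1-q}dy\Big)^{1/q},$$
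and the last factor tends to $0$ as $y_0\to\pi/2$. Thus vertical limits exist almost everywhere, and the rest of (c) follows. By (a), $F$ is a Bloch function. By the Lehto–Virtanen theorem [LV], a limit of such a function along a curve ending at a boundary point is also its nontangential limit there.

For (b), let $g(z)=|(1-z^2)\,dF/dz|$, which is log-subharmonic. Since $|1-z^2|\le4e^{-|x|}$, formula (8) gives $\|g\|_{L^p(\mu_p)}\le C[\![F]\!]_0$. The radii ending on $\Gamma_0$ stay at a positive distance from $\pm1$, so $|F-F(0)|\le C\,Vg$ on $\Gamma_0$. Part (b) now follows from (a) and Theorem 3, with $\nu=m$. ///
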